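\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\cB}{\overline{\mathcal B}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\title{Existence of harmonic maps into CAT(1) spaces by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A map between closed Riemannian manifolds can be deformed to a harmonic map if the target is non-positively curved. This is the theorem of Eells and Sampson \cite{ES}, which Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} carried over to singular targets. When the domain is a surface, a topological hypothesis can take the place of the curvature hypothesis. Lemaire \cite{Lem} and Sacks--Uhlenbeck \cite{SU} showed that every homotopy class contains a harmonic map if the second homotopy group of the target vanishes. If it does not vanish, then by \cite{SU} the target contains a branched minimal $2$-sphere.

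Breiner, Fraser, Huang, Mese, Sargent and Zhang \cite{B1} established this alternative for targets of curvature at most $1$ in the sense of Alexandrov. Our purpose is to give a short and elementary proof of their theorem.

\begin{theorem}\label{main}
Let $X$ be a compact locally CAT(1) space, let $\Sigma$ be a compact Riemann surface, and let $\varphi\in C^0\cap W^{1,2}(\Sigma,X)$. Then $\varphi$ is homotopic to a harmonic map $u:\Sigma\to X$, or there is a non-constant conformal harmonic map $v:\Sp^2\to X$.
\end{theorem}

The proof in \cite{B1} iterates harmonic replacement and blows up the resulting sequence. It rests on energy convexity, regularity and compactness for the Dirichlet problem, on monotonicity of area, and on a removable singularity theorem. The simplest earlier approach that we know of is due to Meier, Vikman and Wenger \cite{MVW}, who treat a much larger class of targets and also obtain an energy identity. They use the boundary regularity theory of the Dirichlet problem in metric spaces, a theorem that spheres of small area are null-homotopic, convergence on the $1$-skeleta of perturbed triangulations, and a decomposition of homotopy classes that excludes concentration of energy. We do not aim at their generality, and we use none of the tools just listed. In particular, no Dirichlet problem is solved and no small energy threshold appears. Apart from basic properties of Sobolev maps and of CAT(1) balls, recalled in Section~\ref{prelim}, the argument is self-contained.

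The construction runs as follows. For each large $L$ we minimize energy among the $L$-Lipschitz maps in a suitable class; the Arzel\`a--Ascoli theorem provides a minimizer $u_L$. The space $X$ can be folded onto any small ball by a $1$-Lipschitz map. If $u_L$ sends the boundary of a disc into such a ball, we may fold $u_L$ on the disc, and this increases neither the energy nor the Lipschitz constant. There are two cases. If all Lipschitz spheres in $X$ are null-homotopic, we minimize in the homotopy class of $\varphi$, which folding preserves. Then $u_L$ obeys a maximum principle, and the Courant--Lebesgue lemma gives a modulus of continuity independent of $L$. Otherwise we minimize among all maps $\Sp^2\to X$ that are not null-homotopic. The key observation is that a circle in $\Sp^2$ bounds two discs, and folding on at least one of them keeps the map in this class. So the maximum principle holds on one side of the circle. After a M\"obius normalization at three points, this is the small side, and we again get equicontinuity. In both cases a subsequence of the maps converges uniformly, and the limit is harmonic because Lipschitz maps are dense in energy.

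The individual devices have a history. Making a minimizing sequence equicontinuous by truncation goes back to Lebesgue \cite{Leb}. Jost \cite{J} proved existence theorems for harmonic maps of surfaces by combining the Courant--Lebesgue lemma with a maximum principle obtained from a distance decreasing retraction. The fold, onto a ball of radius $\pi/2$, appears in work of Lytchak and Petrunin \cite{LP}. Minimizing under a Lipschitz constraint is the Hilbert--Haar method \cite[Chapter 1]{G}, and the three point condition comes from the Plateau problem \cite{Co}. Cutting a sphere along a short loop is used in \cite{SU} and \cite{MVW}. The density statement is an analogue of a theorem of Schoen and Uhlenbeck \cite{ScU}, and we prove it by the standard method of truncation and Whitney extension; compare \cite{HS} and \cite{LS}. Our contribution is to combine the Lipschitz constraint with folding on either side of a circle, which removes the need to analyze bubbling.

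The paper is organized in this way. Section~\ref{prelim} fixes notation and states the preliminary lemmas. Section~\ref{folding} describes the effect of folding on energy and on homotopy, and recalls why a minimizing sphere is conformal. Section~\ref{construction} contains the proof of Theorem~\ref{main}. The density of Lipschitz maps is proved in Appendix~\ref{appendix}.

\section{Preliminary results}\label{prelim}

Throughout, $M$ is a closed connected Riemann surface with a conformal Riemannian metric, which is the unit round metric when $M=\Sp^2$. We write $|xy|$ for distance, $|A|$ for area and $B_r(x)$ for open balls in $M$. A \emph{disc} is a ball $B_r(x)$ with $r$ less than the injectivity radius.

The target $(X,d)$ is compact and locally CAT(1), and its closed balls are denoted by $\cB_s(P)$. By compactness we can fix $\rho\in(0,\pi/4)$ so that each ball $\cB_{2\rho}(P)$ lies in a convex CAT(1) neighborhood. Then points $P,Q$ with $d(P,Q)\le2\rho$ are joined by a unique geodesic $t\mapsto(1-t)P+tQ$, which depends continuously on $P$ and $Q$, and balls of radius at most $2\rho$ are convex and contractible \cite[II.1.4]{BH}. In particular,
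\begin{equation}\label{close}
\text{continuous maps $u,w:M\to X$ with $d(u,w)\le2\rho$ are homotopic.}
\end{equation}

We use the Sobolev space $W^{1,2}$, the energy density $|\nabla u|^2$ and the trace of \cite{KS}, and put $E^u[\Omega]=\int_\Omega|\nabla u|^2$ and $E(u)=E^u[M]$. The following facts hold for maps $u\in W^{1,2}(M,X)$, and do not involve curvature.

\begin{enumerate}
\item[(S1)] In a conformal coordinate, $u$ has at almost every $x$ an approximate metric derivative. This is a seminorm $m_x$ such that $d(u(x),u(y))=m_x(y-x)+o(|y-x|)$ in the sense of approximate limits. In that coordinate, $|\nabla u|^2(x)=\frac1\pi\int_{\Sp^1}m_x^2$ \cite[Section 4]{LW}. Consequently, energy is conformally invariant; an $L$-Lipschitz map has $|\nabla u|^2\le2L^2$; composing with a $1$-Lipschitz map of the target does not increase $|\nabla u|$; and two maps that agree on a measurable set have the same energy density almost everywhere on it.
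\item[(S2)] There is $H\in L^2(M)$ such that $d(u(x),u(y))\le|xy|\,(H(x)+H(y))$ for all $x,y$ outside a null set. See \cite[Section 3]{LW} for Euclidean balls; the statement on $M$ follows by a finite covering, as $X$ is bounded.
\item[(S3)] An $L^2$ limit of maps of bounded energy lies in $W^{1,2}$, and energy is lower semicontinuous under such limits \cite[Theorem 1.6.1]{KS}.
\item[(S4)] Replacing $u$ on a disc by a $W^{1,2}$ map with the same trace gives a map in $W^{1,2}(M,X)$ \cite[Theorem 1.12.3]{KS}.
\end{enumerate}

For our targets $m_x^2$ is almost everywhere a quadratic form \cite[Section 3.1]{B2}, \cite[Section 11]{LW}. Its matrix $(\pi_{jk})$ is the \emph{pullback metric} of $u$, and $|\nabla u|^2=\pi_{11}+\pi_{22}$. The following definitions are those of \cite{B1}.

\begin{definition}
A map $u\in W^{1,2}(M,X)$ is \emph{harmonic} if each point of $M$ is the center of a disc $D$ on which $u$ has least energy among the $W^{1,2}$ maps with the same trace and with values in some ball $\cB_s(P)\supset u(D)$, $s>0$. It is \emph{conformal} if $\pi_{11}=\pi_{22}$ and $\pi_{12}=0$ almost everywhere.
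\end{definition}

We need three lemmas. The first contains the only comparison estimate in the paper.

\begin{lemma}[Radial maps]\label{radial}
Let $P\in X$, and let $f:[0,2\rho]\to[0,\infty)$ be $1$-Lipschitz with $f(0)=0$. For $Q\in\cB_{2\rho}(P)$, let $Q'$ be the point of the geodesic $PQ$ at distance $f(d(P,Q))$ from $P$. Then $Q\mapsto Q'$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Let $a=d(P,Q)$ and $b=d(P,R)$ be positive, and let $\theta$ be the angle at $P$ of the spherical comparison triangle for $PQR$. We have $f(a)\le a<\pi/2$, $f(b)\le b<\pi/2$ and $|f(a)-f(b)|\le|a-b|$. By the CAT(1) inequality and the spherical law of cosines,
\begin{align*}
\cos d(Q',R')&\ge\cos(f(a)-f(b))-\sin f(a)\sin f(b)\,(1-\cos\theta)\\
&\ge\cos(a-b)-\sin a\sin b\,(1-\cos\theta)=\cos d(Q,R).
\end{align*}
The case where $a$ or $b$ vanishes is immediate.
\end{proof}

\begin{lemma}[Courant--Lebesgue]\label{CL}
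Let $E_0,s>0$, and let $r_0>0$ be less than the injectivity radius of $M$. There is $\delta>0$ such that, for every Lipschitz map $u:M\to X$ with $E(u)\le E_0$ and every $x\in M$, some $r\in(\delta,r_0)$ satisfies $\diam u(\partial B_r(x))\le s$.
\end{lemma}

\begin{proof}
Circles of radius $r<r_0$ have length at most $cr$, where $c=c(M)$. Apply the fundamental theorem of calculus along circles to the Lipschitz functions $d(u,P)$, with $P$ in a countable dense set. For almost every $r$ this gives
\[
\bigl(\diam u(\partial B_r(x))\bigr)^2\le\Bigl(\int_{\partial B_r(x)}|\nabla u|\Bigr)^2\le cr\int_{\partial B_r(x)}|\nabla u|^2 .
\]
If the diameter exceeds $s$ for all $r\in(\delta,r_0)$, then dividing by $r$ and integrating gives $s^2\log(r_0/\delta)\le cE_0$. This is false for small $\delta$.
\end{proof}

\begin{lemma}[Lipschitz approximation]\label{approx}
Let $w\in W^{1,2}(M,X)$ and $u\in C^0(M,X)$ satisfy $d(u,w)\le\rho$ almost everywhere. For every $\epsilon>0$ there is a Lipschitz map homotopic to $u$ with energy less than $E(w)+\epsilon$.
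\end{lemma}

The proof is in Appendix~\ref{appendix}. Note that $w$ need not be continuous.

\section{Folding and conformality}\label{folding}

For $P\in X$ and $0<s\le\rho$, the \emph{fold} $\Pi=\Pi_{P,s}:X\to\cB_s(P)$ is defined as follows. On $\cB_{2s}(P)$ it is the radial map of Lemma~\ref{radial} with
\[
f(a)=\min\{a,\,(2s-a)_+\},
\]
and outside $\cB_{2s}(P)$ it equals $P$. It fixes each point of $\cB_s(P)$. It is also $1$-Lipschitz. Indeed, for two points of $\cB_{2s}(P)$ this is Lemma~\ref{radial}, while if $d(P,Q)>2s$, then
\[
d(\Pi Q,\Pi R)\le\bigl(2s-d(P,R)\bigr)_+\le d(Q,R)\qquad\text{for all }R\in X.
\]

In the next two lemmas, $u:M\to X$ is $L$-Lipschitz and $D$ is a disc with $u(\partial D)\subset\cB_s(P)$. We set
\[
u^D=\begin{cases}\Pi\circ u&\text{in }D,\\ u&\text{in }M\setminus D.\end{cases}
\]
The two formulas agree on $\partial D$.

\begin{lemma}[Maximum principle]\label{max}
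The map $u^D$ is $L$-Lipschitz. If $E(u)\le E(u^D)$, then $u(D)\subset\cB_{2s}(P)$.
\end{lemma}

\begin{proof}
The map $u^D$ is $L$-Lipschitz on $\overline D$ and on $M\setminus D$. A shortest geodesic from one set to the other meets $\partial D$, so $u^D$ is $L$-Lipschitz on $M$.

By (S1), $|\nabla u^D|\le|\nabla u|$ almost everywhere. Moreover, $u^D$ is constant on the open set $U=\{x\in D: d(u(x),P)>2s\}$. So $E(u)\le E(u^D)$ forces $|\nabla u|=0$ almost everywhere in $U$. The Lipschitz function $(d(u,P)-2s)_+$ then has zero gradient almost everywhere in $D$. It vanishes on $\partial D$, and hence in $D$.
\end{proof}

\begin{lemma}[Homotopy]\label{homotopy}\leavevmode
\begin{enumerate}
\item[(i)] If every Lipschitz map $\Sp^2\to X$ is null-homotopic, then $u^D$ is homotopic to $u$.
\item[(ii)] Let $M=\Sp^2$ and $D'=\Sp^2\setminus\overline D$. If $u$ is not null-homotopic, then at least one of $u^D$ and $u^{D'}$ is not null-homotopic.
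\end{enumerate}
\end{lemma}

\begin{proof}
Two maps $a,b:\overline D\to X$ that agree on $\partial D$ form the two hemispheres of a map $a\cup b:\Sp^2\to X$. This map is null-homotopic if and only if $a$ and $b$ are homotopic relative to $\partial D$, in which case we write $a\sim b$. Let $a=u|_{\overline D}$.

(i) The sphere $a\cup\Pi a$ is Lipschitz, so $a\sim\Pi a$. Extend the homotopy by $u$ outside $D$.

(ii) Identify $D'$ with $D$ by inversion in $\partial D$, and write $u=a\cup a'$. Then $u^{D'}=a\cup\Pi a'$ and $u^D=\Pi a\cup a'$. The sphere $\Pi a\cup\Pi a'$ is null-homotopic, since it lies in the contractible ball $\cB_s(P)$. If $u^{D'}$ and $u^D$ were both null-homotopic, we would have
\[
a\sim\Pi a'\sim\Pi a\sim a',
\]
and $u$ would be null-homotopic.
\end{proof}

We end this section with the classical Hopf differential argument (cf.\ \cite{SU}).

\begin{lemma}\label{conformal}
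If $u\in C^0\cap W^{1,2}(\Sp^2,X)$ minimizes energy in its homotopy class, then $u$ is conformal.
\end{lemma}

\begin{proof}
Work in a stereographic coordinate $z\in\C$, and put $\Phi=\pi_{11}-\pi_{22}-2i\pi_{12}\in L^1(\C)$. For $\xi\in C_c^\infty(\C,\C)$ and small $t$, the map $\psi_t(z)=z+t\xi(z)$ is a diffeomorphism of $\Sp^2$ isotopic to the identity. Let $A_t=I+tD\xi$. By (S1) and a change of variables,
\[
E(u\circ\psi_t^{-1})=\int_\C\operatorname{tr}\bigl(A_t^{-T}(\pi_{jk})A_t^{-1}\bigr)\det A_t
=E(u)-2t\operatorname{Re}\int_\C\Phi\,\partial_{\bar z}\xi+O(t^2).
\]
The linear term vanishes by minimality. Using both $\xi$ and $i\xi$, we get $\partial_{\bar z}\Phi=0$ weakly, so $\Phi$ is entire by Weyl's lemma. An integrable entire function is zero by the mean value property.
\end{proof}

\section{Constrained minimization}\label{construction}

We now prove Theorem~\ref{main} in the following more precise form.

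\begin{theorem}\label{precise}
Let $X$, $\Sigma$ and $\varphi$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(1)] If every Lipschitz map $\Sp^2\to X$ is null-homotopic, then the homotopy class of $\varphi$ contains a harmonic map of least energy in that class.
\item[(2)] Otherwise, there is a conformal harmonic map $\Sp^2\to X$ that is not null-homotopic and has least energy among all continuous maps that are not null-homotopic.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose a surface $M$ and a class $\F\subset C^0(M,X)$ according to the two cases.

\medskip
\noindent{\bf CASE 1}: $M=\Sigma$, and $\F$ is the homotopy class of $\varphi$.

\noindent{\bf CASE 2}: $M=\Sp^2$, and $\F$ is the set of maps that are not null-homotopic.
\medskip

In both cases $\F$ is a union of homotopy classes, so it is closed under uniform limits by \eqref{close}. It contains a Lipschitz map: in Case 1 by Lemma~\ref{approx} with $u=w=\varphi$, and in Case 2 by assumption. Put
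\[
e=\inf\{E(w): w\in\F\text{ is Lipschitz}\}.
\]
For all large integers $L$, the $L$-Lipschitz maps in $\F$ form a non-empty compact subset of $C^0(M,X)$. By (S3), energy attains its minimum on this subset at some map $u_L$. The numbers $E(u_L)$ are non-increasing and converge to $e$. Let $E_0$ be a positive upper bound for them.

\begin{claim}\label{equi}
There is an equicontinuous sequence $v_L\in\F$ with $E(v_L)=E(u_L)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{equi}]
In {\bf CASE 1} we take $v_L=u_L$. Given $0<s\le\rho$, fix $r_0$ below the injectivity radius and let $\delta$ be as in Lemma~\ref{CL}. For any $x$ and $L$, there is a disc $D\supset B_\delta(x)$ with $u_L(\partial D)\subset\cB_s(P)$ for some $P$. The map $u_L^D$ is $L$-Lipschitz, and it lies in $\F$ by Lemma~\ref{homotopy}(i). Hence $E(u_L)\le E(u_L^D)$, and Lemma~\ref{max} gives
\begin{equation}\label{modulus}
\diam v_L(B_\delta(x))\le4s .
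\end{equation}
As $\delta$ depends on neither $x$ nor $L$, this is equicontinuity.

In {\bf CASE 2}, the same comparison with Lemma~\ref{homotopy}(ii) shows that $u_L$ has the following property.
\begin{itemize}
\item[$(*)$] If a round circle is mapped into $\cB_s(P)$, where $0<s\le\rho$, then one of the two discs it bounds is mapped into $\cB_{2s}(P)$.
\end{itemize}
Since $u_L$ is not null-homotopic, its image lies in no ball of radius $2\rho$. Pick any $y_1\in\Sp^2$, and then $y_2$ with $d(u_L(y_1),u_L(y_2))>2\rho$. By connectedness there is $y_3$ with $d(u_L(y_1),u_L(y_3))=\rho$. Fix three equally spaced points $z_1,z_2,z_3$ on the equator. Let $\mu_L$ be the M\"obius transformation with $\mu_L(z_j)=y_j$, and put $v_L=u_L\circ\mu_L$. Then $v_L$ is a Lipschitz map in $\F$ with the same energy as $u_L$. It satisfies $(*)$, because $\mu_L$ preserves round circles, and
\begin{equation}\label{three}
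d(v_L(z_j),v_L(z_k))\ge\rho\qquad\text{for }j\ne k.
\end{equation}

Given $0<s<\rho/4$, let $\delta$ be as in Lemma~\ref{CL} with $r_0=1$. For any $x$ and $L$, there is a disc $D\supset B_\delta(x)$ of radius less than $1$ with $v_L(\partial D)\subset\cB_s(P)$ for some $P$. Since $|z_jz_k|=2\pi/3>2$, the disc $\Sp^2\setminus\overline D$ contains at least two of the points $z_j$. By \eqref{three}, it is not mapped into $\cB_{2s}(P)$. Therefore $D$ is, by $(*)$, and \eqref{modulus} holds again.
\end{proof}

By the Arzel\`a--Ascoli theorem, a subsequence of $v_L$ converges uniformly to a map $u\in\F$. By (S3), $u\in W^{1,2}(M,X)$ and $E(u)\le e$. Lemma~\ref{approx} now shows that
\begin{equation}\label{minimal}
E(u)\le e\le E(w)
\end{equation}
for every $w\in W^{1,2}(M,X)$ that is almost everywhere within distance $\rho$ of some member of $\F$. In particular, $u$ minimizes energy in $\F\cap W^{1,2}$.

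To see that $u$ is harmonic, let $p\in M$ and $P=u(p)$. Choose a disc $D$ centered at $p$ with $u(D)\subset\cB_{\rho/2}(P)$. Suppose that $h\in W^{1,2}(D,\cB_{\rho/2}(P))$ has the same trace as $u|_D$. The map $w$ equal to $h$ in $D$ and to $u$ elsewhere lies in $W^{1,2}$ by (S4), and $d(u,w)\le\rho$. So \eqref{minimal} gives $E^u[D]\le E^h[D]$.

In Case 1, $u$ is homotopic to $\varphi$. In Case 2, $u$ is not null-homotopic, hence not constant, and it is conformal by Lemma~\ref{conformal}. This proves Theorem~\ref{precise}, and with it Theorem~\ref{main}.
\end{proof}

\appendix
\section{Lipschitz extension and approximation}\label{appendix}

We first extend Lipschitz maps across small holes, using a Whitney covering. We use that balls in $M$ of radius $r\le2\diam M$ have area comparable to $r^2$.

\begin{lemma}\label{extension}
There is $C=C(M)$ with the following property. Let $G\subset M$ be non-empty and let $f:G\to X$ be $\lambda$-Lipschitz. If $\lambda\dist(x,G)\le\rho/4$ for all $x\in M$, then $f$ has a $C\lambda$-Lipschitz extension $F:M\to X$.
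\end{lemma}

\begin{proof}
Since $X$ is complete, we may assume that $G$ is closed. Put $\delta(x)=\dist(x,G)$, and let $F_0(x)$ be the value of $f$ at some point of $G$ nearest to $x$. The map $F_0$ may be discontinuous, but
\begin{equation}\label{F0}
d(F_0(x),F_0(y))\le\lambda\bigl(\delta(x)+|xy|+\delta(y)\bigr).
\end{equation}
We will make $F_0$ Lipschitz by contracting it to a constant on one ball at a time.

By the Vitali covering lemma, $M\setminus G$ is covered by balls $B_i=B_{r_i}(x_i)$, $i=1,2,\dots$, with $r_i=\delta(x_i)/4$ and with the concentric balls $\frac15B_i$ disjoint. On $2B_i$ we have $2r_i\le\delta\le6r_i$. If $x\notin G$ and $2B_i$ meets $B_{\delta(x)/4}(x)$, then $\delta(x)/8\le r_i\le5\delta(x)/8$ and $\frac15B_i\subset B_{2\delta(x)}(x)$. Comparing areas, we see that this happens for at most $N=N(M)$ indices $i$.

Let $P_i=F_0(x_i)$, and let $K(x)$ be the closed ball of radius $4\lambda\delta(x)\le\rho$ about $F_0(x)$. This ball is convex, and by \eqref{F0} it contains $P_i$ whenever $x\in2B_i$. The function $t_i=\min\{1,\,2\dist(\cdot,B_i)/r_i\}$ is $0$ on $B_i$ and $1$ outside $\frac32B_i$. Define inductively
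\[
F_i=\begin{cases}(1-t_i)P_i+t_iF_{i-1}&\text{in }2B_i,\\ F_{i-1}&\text{in }M\setminus2B_i.\end{cases}
\]
By induction and convexity, $F_i$ is well defined and $F_i(x)\in K(x)$ for all $x$. In particular, $d(P_i,F_{i-1})\le8\lambda\delta\le48\lambda r_i$ on $2B_i$. For fixed $t\in[0,1]$, the map $Q\mapsto(1-t)P_i+tQ$ is $1$-Lipschitz on $\cB_{2\rho}(P_i)$ by Lemma~\ref{radial}. Since $t_i$ is $(2/r_i)$-Lipschitz,
\[
d(F_i(x),F_i(y))\le d(F_{i-1}(x),F_{i-1}(y))+96\lambda|xy|\qquad\text{for }x,y\in2B_i.
\]
Write $\lip h(x)=\limsup_{y\to x}d(h(x),h(y))/|xy|\in[0,\infty]$. Then
\begin{equation}\label{lip}
\lip F_i\ \le\ \begin{cases}0&\text{in }B_i,\\ \lip F_{i-1}+96\lambda&\text{in }2B_i,\\ \lip F_{i-1}&\text{in }M\setminus2B_i.\end{cases}
\end{equation}

The maps $F_i$ all equal $f$ on $G$, and they stabilize in a neighborhood of each point of $M\setminus G$. Let $F$ be their limit. A point $x\notin G$ lies in some $B_i$ and in at most $N$ of the balls $2B_j$, so $\lip F(x)\le96N\lambda$ by \eqref{lip}. If $x\in G$, then $\delta(y)\le|xy|$ for every $y$, so \eqref{F0} and $F(y)\in K(y)$ give $d(F(x),F(y))\le6\lambda|xy|$. Thus $\lip F\le96N\lambda$ at every point. Since $M$ is geodesic, $F$ is $96N\lambda$-Lipschitz.
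\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
Let $H$ be the function given by (S2) for $w$. Redefine $H$ to be $+\infty$ on the exceptional null set in (S2) and on the null set where $d(u,w)>\rho$. The map $w$ is $2\lambda$-Lipschitz on $G_\lambda=\{H\le\lambda\}$, and
\[
\lambda^2|M\setminus G_\lambda|\le\int_{\{H>\lambda\}}H^2\to0\qquad\text{as }\lambda\to\infty.
\]
The set $M\setminus G_\lambda$ contains a ball of radius $\delta_\lambda=\max_M\dist(\cdot,G_\lambda)$. Since $M$ has dimension two, it follows that $\lambda\delta_\lambda\to0$. For large $\lambda$, Lemma~\ref{extension} therefore extends $w|_{G_\lambda}$ to a $2C\lambda$-Lipschitz map $w_\lambda:M\to X$. By (S1),
\[
E(w_\lambda)\le E^w[G_\lambda]+8C^2\lambda^2|M\setminus G_\lambda|\le E(w)+o(1).
\]
For each $x\in M$ there is $y\in G_\lambda$ with $|xy|\le2\delta_\lambda$. Then
\[
d(w_\lambda(x),u(x))\le4C\lambda\delta_\lambda+d(w(y),u(y))+d(u(y),u(x))\le\rho+o(1),
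\]
uniformly in $x$, because $u$ is uniformly continuous. By \eqref{close}, $w_\lambda$ is homotopic to $u$ for large $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} C. Breiner, A. Fraser, L.-H. Huang, C. Mese, P. Sargent and Y. Zhang, \emph{Existence of harmonic maps into CAT(1) spaces}, Comm. Anal. Geom. 28 (2020); arXiv:1701.02350.

\bibitem{B2} C. Breiner, A. Fraser, L.-H. Huang, C. Mese, P. Sargent and Y. Zhang, \emph{Regularity of harmonic maps from polyhedra to CAT(1) spaces}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1610.07829.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Co} R. Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

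\bibitem{G} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

\bibitem{HS} P. Haj\l asz and A. Schikorra, \emph{Lipschitz homotopy and density of Lipschitz mappings in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. 39 (2014); arXiv:1306.6502.

\bibitem{J} J. Jost, \emph{Existence proofs for harmonic mappings with the help of a maximum principle}, Math. Z. 184 (1983), 489--496.

\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), 3625--3655.

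\bibitem{Leb} H. Lebesgue, \emph{Sur le probl\`eme de Dirichlet}, Rend. Circ. Mat. Palermo 24 (1907), 371--402.

\bibitem{Lem} L. Lemaire, \emph{Applications harmoniques de surfaces riemanniennes}, J. Differential Geom. 13 (1978), 51--78.

\bibitem{LP} A. Lytchak and A. Petrunin, \emph{Short retractions of CAT(1) spaces}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2002.09762.

\bibitem{LW} A. Lytchak and S. Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. 223 (2017), 1123--1182.

\bibitem{MVW} D. Meier, N. Vikman and S. Wenger, \emph{Energy minimizing harmonic $2$-spheres in metric spaces}, arXiv:2503.08553.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{ScU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

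\end{thebibliography}

\end{document}
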